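\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{On Convex Greedy Drawings of 3-Connected Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A straight-line drawing of a graph is {\em greedy} if, for any two distinct vertices $x$ and $y$, some neighbor of $x$ is closer to $y$ than $x$ is. In such a drawing a packet reaches its destination simply by hopping, again and again, to a closer neighbor.

In 2004 Papadimitriou and Ratajczak conjectured that all $3$-connected planar graphs have greedy drawings, and even greedy drawings that are planar and have convex faces. Leighton and Moitra proved the first statement, and Da Lozzo, D'Angelo, and Frati later achieved planarity. The second statement, the {\em convex greedy embedding conjecture}, was left open.

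In this paper we prove the convex greedy embedding conjecture. Our drawings are {\em strictly} convex, their outer face can be prescribed, and, for any given $\varepsilon>0$, {\em every} greedy route in them is at most $1+\varepsilon$ times as long as the segment between its end-vertices. The main step is to show that $3$-connected planar graphs have greedy embeddings in the real line.
\end{abstract}

\section{Introduction}

{\em Greedy routing} delivers packets in a network without routing tables. Each node has a position, and a node holding a packet hands it to a neighbor that is closer to the destination. With the physical positions of the nodes, such a neighbor need not exist. Rao et al.~\cite{rao} therefore proposed to route on {\em virtual coordinates}, computed from the topology of the network.

The choice of good virtual coordinates is a graph drawing problem. In a straight-line drawing of a graph, a path $(x_1,\dots,x_m)$ is {\em distance-decreasing} if $x_{i+1}$ is strictly closer to $x_m$ than $x_i$ is, in the Euclidean distance, for $i=1,\dots,m-1$. The drawing is {\em greedy} if each vertex is joined to each other vertex by such a path. Equivalently, for any two distinct vertices $x$ and $y$, some neighbor of $x$ is strictly closer to $y$ than $x$ is. A straight-line drawing is {\em convex} if it is planar and each face, including the outer one, is bounded by a convex polygon. It is {\em strictly convex} if, moreover, no angle of these polygons equals $\pi$.

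Much of the work on greedy drawings stems from two conjectures of Papadimitriou and Ratajczak~\cite{pr}.

\begin{conjecture}[Greedy embedding conjecture]\label{co:weak}
A greedy drawing exists for each $3$-connected planar graph.
\end{conjecture}

\begin{conjecture}[Convex greedy embedding conjecture]\label{co:strong}
A drawing that is both convex and greedy exists for each $3$-connected planar graph.
\end{conjecture}

Conjecture~\ref{co:weak} was proved by Leighton and Moitra~\cite{lm} and, independently, by Angelini, Frati, and Grilli~\cite{afg}. Their drawings may have crossings. Da Lozzo, D'Angelo, and Frati~\cite{ddf} constructed greedy drawings that are planar, but whose faces need not be convex. To our knowledge, this is the closest previous approach to Conjecture~\ref{co:strong} for general $3$-connected planar graphs. We settle the conjecture.

\begin{theorem}\label{th:main}
Each $3$-connected planar graph has a strictly convex greedy drawing.
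\end{theorem}

We actually prove more. The plane graphs that have a strictly convex drawing are the {\em internally $3$-connected} ones (see Section~\ref{se:pre}). For all of them the drawing can be made greedy, and all greedy routes can be made almost as short as a straight segment.

\begin{theorem}\label{th:strong}
Let $G$ be an internally $3$-connected plane graph with $n$ vertices and let $0<\varepsilon<1$. Then $G$ has a strictly convex greedy drawing in which the length of every distance-decreasing path is at most $1+\varepsilon$ times the distance between its end-vertices. Such a drawing, with rational coordinates, can be computed in time polynomial in $n$ and $\log(1/\varepsilon)$.
\end{theorem}

The bound holds no matter which closer neighbor is chosen at each hop. It cannot hold with $\varepsilon=0$ if an internal face has two non-consecutive vertices, as the segment between them runs through that face.

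Our proof obtains greediness from one coordinate and convexity from the other. A {\em layout} of a graph places its vertices at distinct points of the real line, with edges allowed to overlap. Its {\em spread} is the ratio between the largest and the smallest distance of two vertices. It turns out that one dimension is enough for Conjecture~\ref{co:weak}, although the spread cannot be kept polynomial.

\begin{theorem}\label{th:line}
Each $n$-vertex $3$-connected planar graph has a greedy layout with coordinates in $\{0,1,\dots,2^{n-1}-1\}$. For infinitely many $n$, there is an $n$-vertex $3$-connected planar graph whose greedy layouts all have spread $2^{\Omega(\sqrt n)}$.
\end{theorem}

We construct a greedy layout by splitting the graph into two parts, laying out each of them recursively, and separating them by a wide gap. We then find a strictly convex drawing whose abscissae are given by the layout, and flatten it vertically. Flattening does not affect convexity, and it brings all distances close to those in the layout.

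This plan owes several ideas to earlier work. The nearly horizontal drawings of Da Lozzo et al.~\cite{ddf} suggested looking for a layout. Our splitting is a symmetric variant of the decomposition they use, which goes back to Chen and Yu~\cite{cy}, and our way of joining the two parts is a one-dimensional version of the construction in their Case~B. They also observe that flattening gives planar greedy drawings of planar graphs with a Hamiltonian path. Convex drawings with one prescribed coordinate are known from~\cite{cgt,hn,morph,kleist}. Finally, Aichholzer et al.~\cite{spanners} use rapidly growing distances to obtain paths of nearly optimal length.

\medskip
{\bf Related results.} Conjecture~\ref{co:strong} was known for maximal planar graphs~\cite{dh} and for Halin graphs~\cite{ddf2}; see~\cite{ghosh} for other partial results. Wang and He~\cite{wh} constructed strictly convex drawings of $3$-connected plane graphs that are greedy for a non-Euclidean distance function.

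Greedy embeddings with a logarithmic number of bits per vertex exist in the hyperbolic plane~\cite{eg}. In the Euclidean plane some trees require exponential area~\cite{adf}, and the corresponding question for $3$-connected planar graphs is open~\cite{ddf2}.

Every connected planar graph has a planar straight-line drawing in which any two vertices are joined by {\em some} path of length at most $1+\varepsilon$ times their distance~\cite{spanners}; these drawings need not be convex or greedy. On the other hand, there are convex greedy drawings in which all distance-decreasing paths between two vertices are arbitrarily long compared with their distance~\cite{rect}. For the related {\em self-approaching} and {\em strongly monotone} drawings of $3$-connected planar graphs, see~\cite{npr} and~\cite{felsner}.

\section{Preliminaries}\label{se:pre}

This section fixes the terminology and proves three auxiliary lemmata. Graphs are finite and simple, and paths do not repeat vertices.

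\medskip
{\bf Subgraphs and connectivity.} For $U\subseteq V(G)$, we write $G[U]$ for the subgraph induced by $U$, and $N_G(U)$ for the set of vertices outside $U$ that have a neighbor in $U$. The set $U$ is {\em connected} if it is non-empty and $G[U]$ is connected. Two disjoint sets are {\em adjacent} if an edge joins them. A graph is {\em $k$-connected} if it has more than $k$ vertices and cannot be disconnected by deleting fewer than $k$ of them. A {\em $K_{3,3}$-minor} consists of two triples of connected sets, all six pairwise disjoint, such that each set of the first triple is adjacent to each set of the second. A planar graph has no $K_{3,3}$-minor.

Let $H$ be a connected graph and let $r\in V(H)$. A {\em branch} of $(H,r)$ is a connected set $D\subseteq V(H)\setminus\{r\}$ such that $N_H(D)$ consists of a single vertex, the {\em attachment} of $D$. Thus the branches are the vertex sets of the components of $H-c$ that do not contain $r$, where $c$ ranges over all vertices, including $r$.

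\begin{lemma}\label{le:branches}
The branches of $(H,r)$ have the following properties.
\begin{itemize}
\item[(i)] If $H$ has at least two vertices, then a branch exists.
\item[(ii)] Any two branches are disjoint or nested.
\item[(iii)] If $D_1,\dots,D_k$ are pairwise disjoint branches, then $R=V(H)\setminus(D_1\cup\dots\cup D_k)$ is connected and contains all their attachments.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take any component of $H-r$.

Next, note that two branches $D$ and $D'$ cannot each contain the attachment of the other. Otherwise $N_H(D\cup D')$ would be empty, although $H$ is connected and $r\notin D\cup D'$.

Suppose that $D$ and $D'$ intersect and are not nested. The connected set $D'$ has vertices both in $D$ and outside $D$, so it contains the attachment of $D$. Likewise, $D$ contains the attachment of $D'$. This is impossible, which proves (ii).

If the attachment of $D_i$ were in $D_j$, then some vertex of $D_i$ would be in $N_H(D_j)$ and hence would be the attachment of $D_j$. This is again impossible, so $R$ contains all attachments. Further, $r\in R$. A path of $H$ between two vertices of $R$ cannot visit any $D_i$, as it would have to enter and leave it through the same vertex. Hence $R$ is connected, which proves (iii).
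\end{proof}

{\bf Plane graphs and embeddings.} A {\em plane graph} is a planar graph with a fixed embedding and a fixed outer face; its planar drawings are required to respect both. Vertices on the outer face are {\em external}, and the others are {\em internal}. For a $2$-connected plane graph $G$, let $G^+$ be the planar graph obtained by adding one vertex adjacent to all external vertices. We call $G$ {\em internally $3$-connected} if $G^+$ is $3$-connected. Every $3$-connected plane graph has this property, since adding a vertex of degree at least three preserves $3$-connectivity. The property characterizes the plane graphs that have a strictly convex drawing; see~\cite[Section~2.1]{kleist}.

\medskip
{\bf Geometry.} We write $d(\Gamma,xy)$ for the Euclidean distance between the vertices $x$ and $y$ in a drawing $\Gamma$. A layout is an injective function $f:V(G)\to\mathbb R$, and we set $d(f,xy)=|f(x)-f(y)|$. The {\em length} of a path, in a drawing or in a layout, is the sum of the distances between its consecutive vertices. Greedy layouts are defined in the same way as greedy drawings. A path $(x_1,\dots,x_m)$ is {\em weakly decreasing} in $f$ if $d(f,x_{i+1}x_m)\le d(f,x_ix_m)$ for $i=1,\dots,m-1$.

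We use Tutte's theorem~\cite{tutte} with weights that need not be symmetric. This form is due to Floater~\cite{floater} and to Gortler, Gotsman, and Thurston~\cite[Theorem~4.1]{ggt}.

\begin{theorem}[\cite{tutte,floater,ggt}]\label{th:tutte}
Let $G$ be a $3$-connected plane graph and let $p:V(G)\to\mathbb R^2$ map the external vertices, in their cyclic order, to the corners of a strictly convex polygon. Suppose that for each internal vertex $z$ there are weights $\omega_{zw}>0$ such that
\begin{equation}\label{eq:tutte}
\sum_{w:\,zw\in E(G)}\omega_{zw}\,\bigl(p(w)-p(z)\bigr)=0 .
\end{equation}
Then $p$ defines a strictly convex drawing of $G$ or of its mirror image.
\end{theorem}

The next lemma turns a greedy layout into a convex drawing. It is a variant of known results on drawings with a prescribed coordinate~\cite{hn,morph}. Choosing the weights so as to reproduce that coordinate is the method of~\cite{cgt,kleist}.

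\begin{lemma}\label{le:lift}
Let $G$ be an internally $3$-connected plane graph and let $uv$ be an edge of its outer cycle. Let $f$ be a greedy layout of $G$ in which $u$ is leftmost and $v$ is rightmost. Then $G$ has a strictly convex drawing in which each vertex $z$ has abscissa $f(z)$.
\end{lemma}

\begin{proof}
Each vertex other than $v$ has a neighbor closer to $v$, hence a neighbor to its right. Similarly, each vertex other than $u$ has a neighbor to its left.

We first draw the outer cycle $(u=c_1,c_2,\dots,c_h=v)$. We claim that $f(c_1)<\dots<f(c_h)$. Suppose that $f(c_i)>f(c_{i+1})$. Then $u,c_i,c_{i+1},v$ are four distinct vertices, in this order along the outer cycle. There is a path from $c_{i+1}$ to $u$ that always moves left, and a path from $c_i$ to $v$ that always moves right. These paths are vertex-disjoint and their end-vertices alternate along the outer cycle, contrary to planarity. This proves the claim. Hence the points $p(c_i)=(f(c_i),f(c_i)^2)$ are, in this order, the corners of a strictly convex polygon $P$.

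We now place the internal vertices. Let $z$ be internal, with $L\ge1$ neighbors to its left and $R\ge 1$ neighbors to its right. For each neighbor $w$ of $z$, set
\[
\omega_{zw}=\frac{1}{L\cdot d(f,zw)}\quad\text{if } f(w)<f(z),
\qquad
\omega_{zw}=\frac{1}{R\cdot d(f,zw)}\quad\text{if } f(w)>f(z).
\]
With the external vertices fixed, the equations~\eqref{eq:tutte} form a square linear system for each of the two coordinates. This system has a unique solution: as $G$ is connected and the weights are positive, a solution of the homogeneous system attains its maximum and minimum at external vertices, and so it vanishes. Since $\sum_w\omega_{zw}(f(w)-f(z))=-1+1=0$, the solution for the abscissae is $f$.

If $G$ is $3$-connected, Theorem~\ref{th:tutte} now applies. In general, surround $G$ with a new cycle $(c'_1,\dots,c'_h)$ and add the edges $c_ic'_i$. The resulting plane graph $G'$ is $3$-connected. Indeed, deleting two vertices of $G$ leaves it connected because $G^+$ is $3$-connected. If at most one of the two deleted vertices is in $G$, then the rest of $G$ is connected, and each remaining $c'_i$ reaches it along one of the paths $(c'_i,c_i)$, $(c'_i,c'_{i-1},c_{i-1})$, and $(c'_i,c'_{i+1},c_{i+1})$, with indices modulo $h$.

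Pick a point $o$ in the interior of $P$ and set $p(c'_i)=2p(c_i)-o$, so that the new cycle is drawn as an enlarged copy of $P$. The vectors from $p(c_i)$ to $p(c_{i-1})$, $p(c_{i+1})$, and $p(c'_i)$ positively span the plane. Hence there are positive weights, one for each neighbor of $c_i$ in $G'$, for which~\eqref{eq:tutte} holds at $c_i$. By Theorem~\ref{th:tutte}, after a reflection in the horizontal axis if necessary, $p$ defines a strictly convex drawing of $G'$. Its restriction to $G$ is the required drawing.
\end{proof}

The last lemma of this section describes the effect of flattening.

\begin{lemma}\label{le:flat}
Let $f$ be a greedy layout of a graph $G$ with integer coordinates and let $0<\eta<1$. Let $\Gamma$ be a straight-line drawing of $G$ whose abscissae are given by $f$ and whose ordinates differ by at most $\eta$. Then $\Gamma$ is greedy. Further, each distance-decreasing path in $\Gamma$ is weakly decreasing in $f$, and its length in $\Gamma$ is at most $1+\eta$ times its length in $f$.
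\end{lemma}

\begin{proof}
For all vertices $x$ and $y$ we have $d(f,xy)\le d(\Gamma,xy)\le d(f,xy)+\eta$. Since distances in $f$ are integers and $\eta<1$, the inequality $d(f,x'y)<d(f,xy)$ implies $d(\Gamma,x'y)<d(\Gamma,xy)$. So $\Gamma$ is greedy, and a step that approaches $y$ in $\Gamma$ cannot move away from $y$ in $f$. Finally, each edge has length at least $1$ in $f$, so its length grows by a factor of at most $1+\eta$.
\end{proof}

\section{Proof of Theorems~\ref{th:main} and~\ref{th:strong}}\label{se:main}

In view of Lemmata~\ref{le:lift} and~\ref{le:flat}, our task is to construct a greedy layout. Throughout this section $K$ is a fixed $3$-connected planar graph, which will eventually be $G^+$. For $S\subseteq V(K)$ we write $\overline S=V(K)\setminus S$. The induction runs over the following objects, which play the role that strong circuit graphs have in~\cite{cy,ddf}.

\begin{definition}\label{def:chain}
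An {\em exposed chain} is a triple $(S,u,v)$, with $S\subseteq V(K)$ and $u,v\in S$, such that:
\begin{itemize}
\item[(a)] $S$ and $\overline S$ are connected (in particular, they are non-empty);
\item[(b)] each of $u$ and $v$ has a neighbor in $\overline S$; and
\item[(c)] $|N_K(X)\cap S|\ge2$ for each connected set $X\subseteq S\setminus\{u,v\}$.
\end{itemize}
\end{definition}

Informally, $K[S]$ is a chain of blocks leading from $u$ to $v$. When $S$ is connected, the set $N_K(X)\cap S$ in Property~(c) is never empty. Hence Property~(c) says exactly that every branch of $(K[S],u)$ contains $v$ or, equivalently, that every branch of $(K[S],v)$ contains $u$. In particular, if $|S|\ge2$ then $u\ne v$, by Lemma~\ref{le:branches}(i).

The $3$-connectivity of $K$ enters the decomposition only through the following observation.

\begin{lemma}\label{le:tight}
Let $(S,u,v)$ be an exposed chain and let $X\subseteq S\setminus\{u,v\}$ be a connected set with $N_K(X)\cap S\subseteq\{c,c'\}$. Then $X$ is adjacent to $c$, to $c'$, and to $\overline S$.
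\end{lemma}

\begin{proof}
By Property~(c) we have $N_K(X)\cap S=\{c,c'\}$. If $X$ were not adjacent to $\overline S$, then deleting $c$ and $c'$ from $K$ would separate $X$ from $\overline S$.
\end{proof}

Consider an exposed chain $(S,u,v)$ with $|S|\ge2$. A {\em split} of it is a partition of $S$ into connected sets $A\ni u$ and $B\ni v$, together with vertices $a\in A$ and $b\in B$, such that:
\begin{itemize}
\item[(S1)] $a$ has a neighbor in $B$, and $b$ has a neighbor in $A$;
\item[(S2)] every branch of $(K[A],u)$ contains $a$; and
\item[(S3)] every branch of $(K[B],v)$ contains $b$.
\end{itemize}
The vertices $a$ and $b$ are not required to be adjacent to each other.

\begin{lemma}\label{le:parts}
For any split, $(A,u,a)$ and $(B,b,v)$ are exposed chains.
\end{lemma}

\begin{proof}
The set $\overline A=\overline S\cup B$ is connected, because $\overline S$ and $B$ are connected and $v$ has a neighbor in $\overline S$. The vertex $u$ has a neighbor in $\overline S\subseteq\overline A$, and $a$ has a neighbor in $B\subseteq\overline A$. Property~(c) for $(A,u,a)$ is (S2). The argument for $(B,b,v)$ is symmetric.
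\end{proof}

We now show that a split always exists. Let $H=K[S\setminus\{v\}]$. This graph is connected, since a component not containing $u$ would violate Property~(c). If $D$ is a branch of $(H,u)$ with attachment $c$, then $N_K(D)\cap S\subseteq\{c,v\}$. By Lemma~\ref{le:tight},
\begin{equation}\label{eq:adjacent}
\text{every branch of $(H,u)$ is adjacent to $v$ and to $\overline S$.}
\end{equation}
We are in {\em Case~A} if no two branches of $(H,u)$ are disjoint, and in {\em Case~B} otherwise.

\begin{lemma}\label{le:caseA}
In Case~A, the exposed chain $(S,u,v)$ has a split.
\end{lemma}

\begin{proof}
Let $A=S\setminus\{v\}$, $B=\{v\}$, and $b=v$. If $A=\{u\}$, let $a=u$, which is a neighbor of $v$ because $S$ is connected. Otherwise, by Lemma~\ref{le:branches}(i) and~(ii), one branch of $(H,u)$ is contained in all the others. By~\eqref{eq:adjacent} it contains a neighbor of $v$, which we take as $a$. In both cases the edge $av$ gives (S1), the choice of $a$ gives (S2), and (S3) is vacuous.
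\end{proof}

\begin{lemma}\label{le:caseB}
In Case~B, the exposed chain $(S,u,v)$ has a split.
\end{lemma}

\begin{proof}
The inclusion-minimal branches of $(H,u)$ are pairwise disjoint by Lemma~\ref{le:branches}(ii), and in Case~B there are at least two of them. If there were three, say $D_1,D_2,D_3$, then by~\eqref{eq:adjacent} and Lemma~\ref{le:branches}(iii) the triples
\[
D_1,\ D_2,\ D_3\qquad\text{and}\qquad \overline S,\ \{v\},\ V(H)\setminus(D_1\cup D_2\cup D_3)
\]
would form a $K_{3,3}$-minor of $K$. So there are exactly two minimal branches, $D_1$ and $D_2$, and every branch of $(H,u)$ contains at least one of them.

Among the branches of $(H,u)$ that contain $D_1$ and are disjoint from $D_2$, let $D$ be an inclusion-maximal one, and let $w$ be its attachment. Define
\[
A=V(H)\setminus D\qquad\text{and}\qquad B=D\cup\{v\}.
\]
The set $A$ contains $u$, $w$, and $D_2$, and it is connected by Lemma~\ref{le:branches}(iii). The set $B$ is connected by~\eqref{eq:adjacent}. Again by~\eqref{eq:adjacent}, the set $D_2$ contains a neighbor of $v$, which we take as $a$.

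We prove (S2). Let $X$ be a branch of $(K[A],u)$; we show that $D_2\subseteq X$.
\begin{itemize}
\item If $w\notin X$, then $X$ is not adjacent to $D$, so $X$ is also a branch of $(H,u)$. As it is disjoint from $D_1$, it contains $D_2$.
\item If $w\in X$, then $X\cup D$ is a branch of $(H,u)$, with the same attachment as $X$. It properly contains $D$, so it meets $D_2$ by the maximality of $D$. It is not contained in $D_2$, so it contains $D_2$ by Lemma~\ref{le:branches}(ii). Since $D\cap D_2=\emptyset$, we get $D_2\subseteq X$.
\end{itemize}

It remains to choose $b$. Let $X$ be a branch of $(K[B],v)$, with attachment $c$. Then $X\subseteq D$, and hence $N_K(X)\cap S\subseteq\{c,w\}$. By Lemma~\ref{le:tight}, the set $X$ is adjacent to $w$ and to $\overline S$.

Suppose that $(K[B],v)$ has two disjoint branches $X_1$ and $X_2$. Consider the six pairwise disjoint sets
\[
X_1,\ X_2,\ D_2\qquad\text{and}\qquad \overline S,\ A\setminus D_2,\ B\setminus(X_1\cup X_2).
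\]
The first three are connected. Each of the last three is connected and adjacent to each of the first three:
\begin{itemize}
\item For $\overline S$, this follows from Property~(a), from the previous paragraph, and from~\eqref{eq:adjacent}.
\item The set $A\setminus D_2=V(H)\setminus(D\cup D_2)$ is connected and contains both $w$ and the attachment of $D_2$, by Lemma~\ref{le:branches}(iii). Further, $w$ is adjacent to $X_1$ and $X_2$.
\item The set $B\setminus(X_1\cup X_2)$ is connected and contains the attachments of $X_1$ and $X_2$, by Lemma~\ref{le:branches}(iii). It also contains $v$, which is adjacent to $D_2$.
\end{itemize}
This is a $K_{3,3}$-minor of $K$, a contradiction.

Since $|B|\ge2$, Lemma~\ref{le:branches}(i) and~(ii) now show that one branch of $(K[B],v)$ is contained in all the others. It contains a neighbor of $w$, which we take as $b$. Then (S3) holds, and the edges $av$ and $bw$ give (S1).
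\end{proof}

With the decomposition in hand, we can state the main technical result of the paper.

\begin{theorem}\label{th:aux}
Let $(S,u,v)$ be an exposed chain and let $\lambda\ge1$ be an integer. There is a layout $f$ of $K[S]$ with integer coordinates such that:
\begin{enumerate}
\item $0=f(u)\le f(x)\le f(v)\le(\lambda+1)^{|S|-1}-1$ for every $x\in S$;
\item $f$ is greedy; and
\item if $\lambda\ge3$, then for all $x,y\in S$ every weakly decreasing path from $x$ to $y$ in $K[S]$ has length at most $(1+\frac3\lambda)\,d(f,xy)$.
\end{enumerate}
\end{theorem}

Properties~1 and~2 are all that Theorem~\ref{th:main} needs, and for that purpose one may take $\lambda=1$. Property~3 deals with weakly decreasing paths because a tie between two distances in the layout may be broken in the drawing.

The proof is by induction on $|S|$. In the {\bf base case} we have $S=\{u\}=\{v\}$, and $f(u)=0$ satisfies Properties~1--3.

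In the {\bf inductive case} we have $|S|\ge2$. Take a split $A,B,a,b$, given by Lemma~\ref{le:caseA} or Lemma~\ref{le:caseB}. By Lemma~\ref{le:parts}, induction provides layouts $f_A$ for $(A,u,a)$ and $f_B$ for $(B,b,v)$, with the same parameter $\lambda$. Their widths are $W_A=f_A(a)$ and $W_B=f_B(v)$. Let $W=\max\{W_A,W_B\}$. We place the two layouts side by side, with a gap of $\lambda W+1$:
\[
f(x)=\begin{cases} f_A(x)&\text{if }x\in A,\\ W_A+\lambda W+1+f_B(x)&\text{if }x\in B.\end{cases}
\]
Thus $a$ and $b$ are the two vertices bordering the gap, and
\begin{equation}\label{eq:gap}
d(f,xy)\le W\ \text{ if $x,y$ are in the same part,}\qquad d(f,xy)>\lambda W\ge W\ \text{ otherwise.}
\end{equation}

\begin{lemma}\label{le:induction}
The layout $f$ has Properties~1--3 of Theorem~\ref{th:aux}.
\end{lemma}

\begin{proof}
We start with Property~1, in which only the upper bound on $f(v)$ needs an argument. Let $\mu=\lambda+1\ge2$, $s=\max\{|A|,|B|\}$, and $t=\min\{|A|,|B|\}$. By induction,
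\[
f(v)=W_A+W_B+\lambda W+1\le\mu(\mu^{s-1}-1)+\mu^{t-1}\le\mu^s+\mu^{t-1}-2\le\mu^{s+t-1}-1,
\]
where the last inequality is equivalent to $(\mu^s-1)(\mu^{t-1}-1)\ge0$.

We turn to Property~2. Let $x$ and $y$ be distinct vertices. If they are in the same part, then $x$ has a neighbor closer to $y$ by induction. Suppose that $x\in A$ and $y\in B$.
\begin{itemize}
\item If $x\ne a$, then by induction $x$ has a neighbor $x'\in A$ that is closer to $a$. Since $a$ is rightmost in $A$, we have $f(x)<f(x')\le f(a)<f(y)$. So $x'$ is also closer to $y$.
\item If $x=a$, then by (S1) it has a neighbor $x'\in B$. By~\eqref{eq:gap}, $d(f,x'y)\le W<d(f,xy)$.
\end{itemize}
The case $x\in B$ and $y\in A$ is symmetric, with $b$ in place of $a$.

Finally, we prove Property~3. Let $Q$ be a weakly decreasing path from $x$ to $y$. If $x$ and $y$ are in the same part, then all vertices of $Q$ are within distance $W$ of $y$. By~\eqref{eq:gap}, $Q$ stays in that part, and the bound holds by induction.

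Otherwise, assume by symmetry that $x\in A$ and $y\in B$, and let $x'$ be the first vertex of $Q$ in $B$. The vertices before $x'$ lie to the left of both $x'$ and $y$, and their distances to $y$ do not increase. Hence $Q$ moves only to the right until it reaches $x'$, and this portion of $Q$ has length $d(f,xx')\le d(f,xy)+W$. The rest of $Q$ is a weakly decreasing path between two vertices of $B$. By the previous case, its length is at most $(1+\frac3\lambda)W\le2W$. So $Q$ has length at most $d(f,xy)+3W$, and $W<d(f,xy)/\lambda$ by~\eqref{eq:gap}.
\end{proof}

This completes the proof of Theorem~\ref{th:aux}, from which we now derive Theorem~\ref{th:strong}. Let $G$ be an internally $3$-connected plane graph, let $uv$ be an edge of its outer cycle, and let $K=G^+$. Then $(V(G),u,v)$ is an exposed chain. Indeed: (a) $G$ is connected and $\overline{V(G)}$ is a single vertex; (b) this vertex is adjacent to $u$ and $v$; and (c) if a connected set $X\subseteq V(G)\setminus\{u,v\}$ had only one neighbor in $G$, then that neighbor would separate $X$ from $u$ or from $v$, whereas $G$ is $2$-connected.

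Let $f$ be the layout given by Theorem~\ref{th:aux} with $\lambda=\lceil5/\varepsilon\rceil\ge3$. By Lemma~\ref{le:lift}, $G$ has a strictly convex drawing whose abscissae are given by $f$. Multiply all ordinates by a positive constant so that the drawing has height $\eta=1/\lambda$, and call the result $\Gamma$. This is an invertible affine map that preserves orientation, so $\Gamma$ is a strictly convex drawing of $G$. By Lemma~\ref{le:flat}, it is greedy. By the same lemma and by Property~3, every distance-decreasing path from $x$ to $y$ in $\Gamma$ has length at most
\[
\Bigl(1+\frac1\lambda\Bigr)\Bigl(1+\frac3\lambda\Bigr)d(f,xy)\le\Bigl(1+\frac5\lambda\Bigr)d(f,xy)\le(1+\varepsilon)\,d(\Gamma,xy).
\]

As for the running time, the recursion performs $n-1$ splits. The branches needed for a split are found by deleting each vertex in turn and computing connected components. The values of $f$ have $O(n\log\lambda)$ bits. The ordinates come from one linear system, with fewer than $n$ unknowns, whose rational coefficients have polynomially many bits. So the whole construction takes time polynomial in $n$ and $\log(1/\varepsilon)$, and Theorem~\ref{th:strong} is proved.

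A $3$-connected planar graph is internally $3$-connected for any choice of its outer face. Theorem~\ref{th:main}, and with it Conjecture~\ref{co:strong}, follows.

\section{Proof of Theorem~\ref{th:line}}

The upper bound is Theorem~\ref{th:aux} with $\lambda=1$, applied to the exposed chain $(V(G),u,v)$ above. In this section we prove the lower bound.

Let $k\ge6$ be even. Start with a cycle of length $2k$ and two further vertices, each adjacent to the whole cycle; call one of the two $r$. Embed this graph with $r$ internal, and choose $k$ faces incident to $r$ that pairwise share only $r$. In each chosen face $(r,p_1,p_2)$ do the following: for $i=1,\dots,k-2$, insert a vertex $p_{i+2}$ in the face $(r,p_i,p_{i+1})$ and join it to the three vertices of that face. The result is a maximal planar graph with $N=k^2+2$ vertices, which we color {\em black}. Now insert a {\em white} vertex in each of its $2N-4$ faces and join it to the three vertices of that face. The resulting graph $G_k$ is maximal planar, hence $3$-connected, and it has $n=3k^2+2$ vertices. The next lemma therefore completes the proof of Theorem~\ref{th:line}.

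\begin{lemma}
Every greedy layout of $G_k$ has spread at least $2^{k/2-4}$.
\end{lemma}

\begin{proof}
Fix a greedy layout with spread $\sigma$ and identify each vertex with its coordinate. Two vertices are {\em consecutive} if no vertex lies between them on the line. For each white vertex $x$, choose a vertex nearest to $x$ and call it the {\em owner} of $x$. The owner is consecutive to $x$. It has a neighbor strictly closer to $x$, which can only be $x$ itself; so it is adjacent to $x$, and hence black. Each black vertex owns at most two of the $2N-4$ white vertices. Thus all but at most four black vertices own exactly two.

We {\em mark} the leftmost and the rightmost vertex, and the black vertices that own fewer than two white vertices. We also mark each vertex $x\ne r$ that has a consecutive vertex $x'$ with $|r-x'|<|x-x'|$. In this last situation $x'$ is $r$ or lies between $x$ and $r$, and $|x-r|>2|x'-r|$. So on each side of $r$, the distance to $r$ more than doubles from one such vertex $x$ to the next, and there are at most $1+\log_2\sigma$ of them. In total, at most $8+2\log_2\sigma$ vertices are marked.

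For each chosen face, consider the set formed by $p_1$, $p_2$, and all vertices inside the cycle $(r,p_1,p_2)$. These $k$ sets are pairwise disjoint. If each contains a marked vertex, then $k\le8+2\log_2\sigma$ and we are done. So let $U$ be one of them with no marked vertex. Each $x\in U$ has a consecutive vertex on either side. By greediness and since $x$ is not marked, for each of these two vertices $x'$,
\begin{equation}\label{eq:step}
\text{$x$ has a neighbor $z\ne r$ with $|z-x'|<|x-x'|$.}
\end{equation}
Note that $z$ lies on the same side of $x$ as $x'$.

For $i=1,\dots,k-1$, let $C_i$ be the cycle $(r,p_i,p_{i+1})$ and let $I_i$ be the interval with ends $p_i$ and $p_{i+1}$. Consider $p_i$, $p_{i+1}$, and the vertices that are inside $C_i$ in the plane embedding. By~\eqref{eq:step}, neither the leftmost nor the rightmost of these is inside $C_i$. So all vertices inside $C_i$ lie in the interior of $I_i$. In particular $I_1\supseteq I_2\supseteq\dots\supseteq I_{k-1}$, and none of $p_1,\dots,p_{i+1}$ lies in the interior of $I_i$.

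We claim that $|I_{i+2}|<|I_i|/2$ for $3\le i\le k-3$. Inside $C_i$ there are $h=k-i-1$ black vertices and $2h+1$ white vertices, and the former own $2h$ of the latter. Hence $p_i$ and $p_{i+1}$ together own at most one vertex inside $C_i$. Being unmarked, each end of $I_i$ owns the vertex consecutive to it in $I_i$. One of these two white vertices, say $x$, is therefore outside $C_i$. Up to a reflection of the layout, $x$ is consecutive to the left end of $I_i$; let $e$ be the right end.

Since $i\ge3$, the owner of $x$ is inside $C_1$, and so is $x$. Thus $x\in U$, and the neighbors of $x$ are among $r,p_1,\dots,p_{i+1}$. Let $x'$ be the vertex consecutive to $x$ on its right, and let $z$ be given by~\eqref{eq:step}. Then $z>x$ and $z$ is not in the interior of $I_i$, so $z\ge e\ge x'$. It follows that $e-x'\le z-x'<x'-x$, and the interval $[x',e]$ is less than half as long as $I_i$. This interval contains $p_{i+2}$ and $p_{i+3}$, which proves the claim.

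Applying the claim for $i=3,5,\dots,k-3$ gives $\sigma\ge|I_3|/|I_{k-1}|>2^{k/2-2}$.
\end{proof}

\section{Conclusions}

We have proved the convex greedy embedding conjecture by constructing a greedy layout on the line and lifting it to a flat, strictly convex drawing. The coordinates have polynomially many bits, but the area may be exponential or larger. Whether $3$-connected planar graphs have planar or convex greedy drawings on a grid of polynomial size~\cite{ddf2} remains open. By Theorem~\ref{th:line}, a positive answer cannot come from greedy layouts and would have to use both dimensions for routing. It would also be interesting to close the gap between the two bounds of that theorem.

\end{document}
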